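\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\catD}{\mathscr{D}}
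\newcommand{\fg}{\mathfrak{g}}
\newcommand{\KP}{\mathcal{KP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\hGO}{{\widehat{G}_{\cO}}}
\newcommand{\tG}{{\widetilde{G}}}
\newcommand{\tGO}{{\widetilde{G}_{\cO}}}
\newcommand{\tGK}{{\widetilde{G}_{\cK}}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Uniqueness of the Koszul-perverse t-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bounded t-structures compatible with convolution on the derived category of equivariant coherent sheaves on the Braverman-Finkelberg-Nakajima space $\cR_{G,N}$, for every nontrivial connected reductive group $G$ and every representation $N$. One exists exactly when a central cocharacter of the symmetry group acts on $N$ with weight one. It is then the Koszul-perverse t-structure of Cautis and Williams, up to shifting direct summands of the category. Hence the canonical basis of a quantized $K$-theoretic Coulomb branch is determined up to sign by the monoidal triangulated category, and every monoidal equivalence between such categories preserves it. We also show that the category is the bounded derived category of its heart.
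\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a connected complex reductive group $G \neq 1$ and a finite-dimensional representation $N$. Cautis and Williams \cite{CW} attach to this data a tensor category $\KP_{G,N}$ of Koszul-perverse coherent sheaves. Its simple objects give a basis of the quantized $K$-theoretic Coulomb branch of \cite{BFN}. The aim of this paper is to show that their construction is the only possible one. This has three consequences.
\begin{enumerate}
\item Up to sign, the basis depends only on the ambient monoidal triangulated category.
\item Every monoidal equivalence between two such categories, such as those predicted by dualities of gauge theories, matches the two bases up to sign.
\item The scaling symmetry of $N$ used in the construction is necessary.
\end{enumerate}

Write $\cO = \C[[t]]$, and let $\cR = \cR_{G,N}$ be the derived space of triples. It carries an action of $\hGO = (G_\cO \rtimes \C^\times) \times \C^\times$, where the two copies of $\C^\times$ rotate $t$ and scale $N$. The main theorem of \cite{CW} states that $\Coh^{\hGO}(\cR)$ has a unique t-structure for which a particular functor $\sigma^* i_*$ to $\Coh^\hGO(\Gr_G)$ is t-exact, the target carrying a regraded perverse t-structure. Its heart $\KP_{G,N}$ is then shown to have finite length and to be closed under convolution and duals \cite[Thms.~1.1, 1.2]{CW}.

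Call a t-structure \emph{monoidal} if it is bounded and its heart is closed under convolution. We prove uniqueness among all monoidal t-structures. We assume no compatibility with $\sigma^* i_*$, with supports, or with the standard t-structure, and no chain conditions.

We also let the symmetry group vary. Let $C$ be either trivial or the group of loop rotations, and let $F$ be a connected reductive group acting linearly on $N$ and commuting with $G$. Set
$$ \tGO := (G_\cO \rtimes C) \times F, \qquad \catD := \Coh^{\tGO}(\cR). $$
A \emph{Koszul cocharacter} is a central cocharacter $\eta$ of $G \times F$ which acts on $N$ with weight one. Given one, the construction of \cite{CW} produces a monoidal t-structure on $\catD$, with heart $\KP^\eta$. The components of $\Gr_G$ decompose this heart as $\bigoplus_{\gamma \in \pi_1(G)} \KP^\eta_\gamma$.

\begin{Theorem}[cf. Theorem \ref{thm:class}]\label{thm:intromain}
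Monoidal t-structures on $\Coh^{\tGO}(\cR_{G,N})$ are in bijection with pairs $(\eta,\theta)$, where $\eta$ is a Koszul cocharacter and $\theta: \pi_1(G) \to \Z$ is a homomorphism. The heart corresponding to $(\eta,\theta)$ is $\bigoplus_\gamma \KP^\eta_\gamma[\theta(\gamma)]$.
\end{Theorem}

For semisimple groups there are no parameters left.

\begin{Corollary}\label{cor:ss}
Let $G$ be semisimple.
\begin{enumerate}
\item If $N \neq 0$, the Koszul-perverse t-structure is the only monoidal t-structure on $\Coh^\hGO(\cR_{G,N})$.
\item If $N \neq 0$, there is no monoidal t-structure on $\Coh^{G_\cO \rtimes C}(\cR_{G,N})$.
\item The perverse t-structure is the only monoidal t-structure on $\Coh^{G_\cO \rtimes C}(\Gr_G)$.
\end{enumerate}
\end{Corollary}

Thus the derived category determines the heart. A shorter argument gives the converse.

\begin{Theorem}[cf. Theorem \ref{thm:real}]\label{thm:introreal}
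For every Koszul cocharacter $\eta$, the realization functor $D^b(\KP^\eta) \to \Coh^\tGO(\cR_{G,N})$ is a monoidal equivalence.
\end{Theorem}

\subsection{Canonical bases and dualities}

The bases of \cite{CW} have been identified with dual canonical bases for simply laced Dynkin quivers with strictly dominant dimension vector \cite{CV}. Theorem \ref{thm:intromain} shows that for all $G$ and $N$ they are canonical in the following sense.

\begin{Corollary}\label{cor:basis}
Let $\Theta: \Coh^{\hGO}(\cR_{G,N}) \to \Coh^{\widehat{G}'_\cO}(\cR_{G',N'})$ be an exact equivalence such that $\Theta(\cF * \cG) \cong \Theta(\cF) * \Theta(\cG)$ for all $\cF$ and $\cG$. Then $\Theta$ takes simple Koszul-perverse sheaves to cohomological shifts of simple Koszul-perverse sheaves.
\end{Corollary}

\begin{Corollary}\label{cor:dualities}
Let $G$ and $G'$ be semisimple, and let $N$ and $N'$ be nonzero. Restriction to hearts is a bijection from isomorphism classes of monoidal equivalences $\Coh^{\hGO}(\cR_{G,N}) \cong \Coh^{\widehat{G}'_\cO}(\cR_{G',N'})$ to isomorphism classes of monoidal equivalences $\KP_{G,N} \cong \KP_{G',N'}$.
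\end{Corollary}

For example, \cite[Conj.~1.6]{CW} predicts a monoidal equivalence $\KP_{G^\vee,\fg^\vee} \cong \KP_{G,\fg}$, refining a conjecture of \cite[Sec.~7.9]{BFM} about derived categories. A consequence of it is proved in type A in \cite{Lia}. For semisimple $G$, Corollary \ref{cor:dualities} shows that the existence of such an equivalence is the same statement as the monoidal, $\hGO$-equivariant form of the derived conjecture. We do not construct any dualities here.

\subsection{Monoidal t-structures}

Monoidal t-structures have been studied abstractly in \cite{Big, ZZ}. Xu and Zheng prove uniqueness among t-structures at finite distance from one another, which settles the case of tensor categories with finitely many simple objects \cite{XZ}. For semisimple tensor categories, Tan classifies monoidal t-structures by homomorphisms from the universal grading group to $\Z$ \cite{Tan}; see also \cite{Yu}. Our answer has the same shape as Tan's, but $\KP_{G,N}$ is neither finite nor semisimple.

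No such statement holds for general tensor categories. For instance, $D^b(\Rep(\mathbb{G}_a \rtimes \C^\times))$ is indecomposable, and is generated by the powers of a character $\chi$ with $\Ext^1(\one,\chi) \neq 0$. For each $c \geq 1$, the objects $\chi^n[-cn]$ are the simple objects of a semisimple monoidal heart.

Our proof has two parts. Section \ref{sec:wilson} treats Wilson lines, the objects of $\catD$ given by representations of $\tGO$. A priori a monoidal t-structure could spread an irreducible Wilson line over several degrees, with cohomology objects supported anywhere on $\cR$. We show that these cohomology objects inherit exterior powers, and then rule this out by factoring a polynomial over the representation ring. This produces $\eta$.

Section \ref{sec:perv} shows that the t-structure is then given by a perversity function. Here we adapt the principle that local t-structures on a scheme are perverse \cite{Pol, AJS, Sah}. Semismallness of convolution is what makes the middle perversity monoidal \cite{BFM}. We use the fact that the semismallness bound is attained, which follows from geometric Satake, to show that no other perversity is monoidal.

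\subsection{An abelian example}

Let $G = \C^\times$ act on $N = \C$ with weight $w \neq 0$, and let $C$ and $F$ be trivial. The standard character $\chi$ is an invertible object of $\catD$. Given a monoidal t-structure, some shift $\chi[-n]$ is therefore a simple object of the heart.

There are two basic nonzero morphisms, neither of which is invertible:
$$ \chi^{-w} \to \one, \qquad \chi^w \to \one[2]. $$
The first is the coordinate on $N$, and the second comes from the derived self-intersection of $N_\cO$ in $t^{-1}N_\cO$. For $w = 1$ they classify the two exact sequences of \cite[Sec.~1.5]{CW}. Viewed as classes between objects of the heart, they have degrees $wn$ and $2-wn$. A nonzero noninvertible class between simple objects has positive degree, so $wn = 1$. Hence a monoidal t-structure can exist only if $w = \pm 1$, and it then determines the Koszul cocharacter.

\section{Conventions}\label{sec:conv}

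We collect here our notation and the results of \cite{CW} that we use. Numbered references are to the arXiv version.

\subsection*{Categorical conventions}
\begin{itemize}
\item Indexing is cohomological. Given a t-structure we set $\gr^n X := H^n(X)[-n]$, and we write $\gr X$ for the graded object $(\gr^n X)_n$. We call $X$ \emph{pure of degree $n$} if $X[n]$ is in the heart. Cohomology for the standard t-structure is written $\cH^n$.
\item $\Coh$ denotes the stable $\infty$-category of bounded coherent complexes, and functors are derived. Representations are finite-dimensional unless they are lattices or loop spaces.
\item Right duals satisfy $\Hom(X * A, B) \cong \Hom(A, X^R * B)$ and $\Hom(A * X^R, B) \cong \Hom(A, B * X)$.
\end{itemize}

\subsection*{Geometric conventions}
\begin{itemize}
\item We set $\cK = \C((t))$, $\tGK = (G_\cK \rtimes C) \times F$, and $\tG = G \times C \times F$. The last group is the reductive quotient of $\tGO$. All sheaves are $\tGO$-equivariant.
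\item For a dominant coweight $\lambda$, the orbit $\Gr_\lambda \subset \Gr = \Gr_G$ through $t^\lambda$ has dimension $d_\lambda$ and closure $\Gr_{\leq \lambda}$. As in \cite{BFM,CW}, complexes on components with odd-dimensional orbits are graded by $\Z + \frac12$.
\item We set $Y = N_\cO/\tGO$ and $Z = N_\cK/\tGK$, so that $\cR/\tGO \cong Y \times_Z Y$ \cite[Prop.~4.8]{CW}. The projections are $\pi_1,\pi_2$ and the diagonal is $e$. For a representation $V$ of $\tGO$, the bundles $\pi_1^*V$ and $\pi_2^*V$ are pulled back from $\Gr$, where we denote them the same way.
\item A \emph{level} is an invariant closed subscheme $S \subset \Gr$ of finite type, together with integers $k,\ell \gg 0$. Let $\pi: \cT_S \to S$ be the vector bundle with fiber $gN_\cO/t^\ell N_\cO$ at $[g]$. We write $\sigma$ for its zero section and $\cN$ for its sheaf of sections. Let $Q = t^{-k}N_\cO/N_\cO$, and let $i: \cR_S \to \cT_S$ be the derived zero locus of the natural map $\cT_S \to Q$.
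\item The category $\catD$ is the filtered colimit of the categories $\Coh^\tGO(\cR_S)$, under closed pushforwards as $S$ and $k$ grow and flat pullbacks as $\ell$ grows \cite[Sec.~4]{CW}. So finitely many objects and morphisms can always be lifted to a single level, and $\catD$ has a bounded standard t-structure. The functors $\sigma^*i_*$ assemble into a functor $\catD \to \Coh^\tGO(\Gr)$, called $\sigma_2^*i_{2*}$ in \cite{CW}.
\end{itemize}

\subsection*{Sheaf-theoretic conventions}
\begin{itemize}
\item For a complex $A$ on $S$ and a scheme-theoretic point $x$, set
$$ \tp_x A := \sup\{n : \cH^n(A)_x \neq 0\}, \qquad \depth_x A := \inf\{n : H^n_x(A) \neq 0\}, $$
where $H^n_x$ is local cohomology. Neither changes when $S$ is enlarged. We write $\tp_\lambda$ and $\depth_\lambda$ when $x$ is the generic point of $\Gr_\lambda$. The two halves of the perverse t-structure are defined by $\tp_\lambda A \leq -d_\lambda/2$ and by $\depth_\lambda A \geq -d_\lambda/2$, for all $\lambda$ \cite{AB}.
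\item A Koszul cocharacter $\eta$ decomposes $\Coh^\tGO(\Gr)$ by weights. Let $\rho$ be the autoequivalence acting by $[n]$ in weight $n$, and set $\Phi := \rho\, \sigma^* i_*$. For a vector bundle $\cE = \bigoplus_n \cE_n$ on $S$ and $\cF \in \Coh^\tGO(\cR_S)$ we set
$$ \cE \odot \cF := \textstyle\bigoplus_n \cE_n[-n] \otimes \cF, \qquad \text{so that} \qquad \Phi(\cE \odot \cF) \cong \cE \otimes \Phi(\cF). $$
\end{itemize}

\begin{Theorem}[Cautis--Williams]\label{thm:CW}
\leavevmode
\begin{enumerate}
\item Convolution makes $\catD = \bigoplus_{\gamma \in \pi_1(G)} \catD_\gamma$ a rigid monoidal category graded by $\pi_1(G)$, with unit $\one = e_*\cO_Y$.
\item Fix a level and $\cG \in \catD$. There is an exact functor on $\Coh^\tGO(\cT_S)$ which takes $i_*\cF$ to $\sigma^*i_*(\cF * \cG)$ for all $\cF$, and takes $\pi^*A$ to $A * \sigma^*i_*\cG$ for all $A \in \Coh^\tGO(S)$.
\item Let $\eta$ be a Koszul cocharacter. Then $\Phi$ is conservative, and the preimage under $\Phi$ of the perverse t-structure is a finite-length monoidal t-structure. Its heart is denoted $\KP^\eta$.
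\end{enumerate}
\end{Theorem}

These are \cite[Thms.~4.1, 5.1, 6.1]{CW}, part (2) being the computation in the proof of \cite[Thm.~5.1]{CW}. They are stated there for $\hGO$, and \cite[Sec.~4.3]{CW} treats $G_\cO \rtimes \C^\times$. They are deduced from \cite[Thm.~3.1, Props.~5.5, 6.5]{CW}, which concern general groups and stacks, and the deductions apply without change to any $\tGO$. A reader who wants to rely only on the literal statements may take $\tGO = \hGO$ throughout.

\section{Monoidal t-structures}\label{sec:general}

In this section $\catC$ is a rigid monoidal stable $\infty$-category such that $\End(\one)$ is a domain. We record the formal properties of monoidal t-structures on $\catC$. They are essentially known: see \cite{Big} for (1), \cite[Sec.~6.2]{CW} for (2), and \cite[Prop.~1.17]{DM} for (3). We include proofs because we assume neither symmetry nor finite length.

\begin{Proposition}\label{prop:formal}
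Fix a monoidal t-structure on $\catC$.
\begin{enumerate}
\item There are natural, associative isomorphisms $\gr^n(X * X') \cong \bigoplus_{i+j = n} \gr^i X * \gr^j X'$, and $\one$ is in the heart.
\item Taking right duals exchanges $\catC^{\leq 0}$ and $\catC^{\geq 0}$.
\item The unit is a simple object of the heart.
\item If $f$ and $g$ are morphisms with $\gr f \neq 0$ and $\gr g \neq 0$, then $\gr(f * g) \neq 0$. In particular, a product of nonzero objects is nonzero.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By boundedness, $\catC^{\leq i} * \catC^{\leq j} \subset \catC^{\leq i+j}$ and $\catC^{\geq i} * \catC^{\geq j} \subset \catC^{\geq i+j}$. Applying $\gr^{i+j}$ to $\tau^{\leq i}X * \tau^{\leq j}X' \to X * X'$ therefore gives natural, associative maps $\gr^iX * \gr^jX' \to \gr^{i+j}(X * X')$. The product of the truncation filtrations of $X$ and $X'$ is a finite filtration of $X * X'$. Its $n$th graded piece is $\bigoplus_{i+j=n}\gr^iX * \gr^jX'$, which is pure of degree $n$. So it is the truncation filtration, and our maps sum to an isomorphism.

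If $X$ is pure, it follows that $\gr^i\one * X = 0$ for $i \neq 0$. The same then holds for all $X$, and we may take $X = \one$.

(2) If $X \in \catC^{\geq 0}$ and $B \in \catC^{\geq 1}$, then $\Hom(X^R,B) \cong \Hom(\one, B * X) = 0$. If $X \in \catC^{\leq 0}$ and $A \in \catC^{\leq -1}$, then $\Hom(A,X^R) \cong \Hom(X * A,\one) = 0$.

(3) The product on the heart is exact in each variable. So if $A$ is a subobject of $\one$ and $B$ is a quotient of $\one$, the image of $A \to B$ is both $A * B$ and $B * A$. Let $0 \to U \to \one \to U' \to 0$ be exact. Then $U * U' = 0$, and $0 \to U'^R \to \one \to U^R \to 0$ is exact by (2).

Consider the composite $U \to \one \to U^R$. Its kernel is the subobject $U * U'^R$ of $U$, and its cokernel is the quotient $U^R * U'$ of $U'$. Both vanish, because
$$ \Hom(U * U'^R, U) \cong \Hom(U, U * U') = 0, \qquad \Hom(U', U^R * U') \cong \Hom(U * U', U') = 0. $$
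Thus $U$ is a direct summand of $\one$. As $\End(\one)$ is a domain, $U$ is $0$ or $\one$.

(4) Let $X$ and $X'$ be nonzero objects of the heart. The coevaluation $\one \to X^R * X$ is nonzero, so it is a monomorphism by (3). Hence $X'$ embeds in $X^R * X * X'$, and $X * X' \neq 0$. For morphisms in the heart, the image of $f * g$ is the product of the two images. The claim now follows from (1).
\end{proof}

The next lemma reduces the comparison of two monoidal t-structures to one inclusion.

\begin{Lemma}\label{lem:graded}
Suppose $\catC = \bigoplus_{\gamma \in \Gamma}\catC_\gamma$ is graded by a group, with all $\catC_\gamma \neq 0$. Let $a$ and $b$ be monoidal t-structures such that $\catC_{0,b}^{\leq 0} \subset \catC_{0,a}^{\leq 0}$. Then there is a homomorphism $\theta: \Gamma \to \Z$ with $\catC_{\gamma,b}^\heartsuit = \catC_{\gamma,a}^\heartsuit[\theta(\gamma)]$ for all $\gamma$.
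\end{Lemma}

\begin{proof}
Taking duals gives $\catC_{0,b}^{\geq 0} \subset \catC_{0,a}^{\geq 0}$, so $a$ and $b$ agree on $\catC_0$. Let $X, X' \in \catC^\heartsuit_{\gamma,a}$ be nonzero. Then $X^R * X'$ lies in $\catC_{0,a}^\heartsuit = \catC_{0,b}^\heartsuit$. By parts (1) and (4) of Proposition \ref{prop:formal}, $X^R$ and $X'$ are pure for $b$, of opposite degrees. So all nonzero objects of $\catC^\heartsuit_{\gamma,a}$ are pure for $b$ of a single degree $\theta(\gamma)$, and $\theta$ is additive. Finally, an inclusion between hearts of bounded t-structures is an equality.
\end{proof}

\section{Wilson lines}\label{sec:wilson}

We now fix a monoidal t-structure on $\catD$. Section \ref{sec:general} applies, since $\End(\one)$ is the ring of invariant functions on $N_\cO$. For a representation $V$ of $\tGO$ we also write $V$ for the Wilson line $e_*(V \otimes \cO_Y) \in \catD_0$. This defines a monoidal functor $D^b(\Rep \tGO) \to \catD$, and base change and the projection formula give
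\begin{equation}\label{eq:wilson}
V * \cF \cong \pi_1^*V \otimes \cF, \qquad \cF * V \cong \cF \otimes \pi_2^*V.
\end{equation}
The goal of the section is the following.

\begin{Theorem}\label{thm:wilson}
There is a unique Koszul cocharacter $\eta$ such that $V[-n]$ is in the heart for every representation $V$ of $\tGO$ on which $\eta$ acts with weight $n$.
\end{Theorem}

In Section \ref{sec:symmetry} we study how $\gr$ interacts with the symmetry of $\Rep \tG$. In Section \ref{sec:purity} we construct $\eta$ as a central cocharacter of $\tG$. In Section \ref{sec:eta} we show that it is a Koszul cocharacter.

\subsection{Symmetry}\label{sec:symmetry}

\begin{Lemma}\label{lem:exact}
Each functor $H^n: \Rep \tGO \to \catD^\heartsuit$ is exact.
\end{Lemma}

\begin{proof}
Let $\delta: V'' \to V'[1]$ be the connecting map of a short exact sequence of representations. It is defined over a finite type quotient of $\tGO$. In characteristic zero this quotient has finite cohomological dimension, so $\delta^{\otimes m} = 0$ for large $m$. Then $\gr \delta = 0$ by Proposition \ref{prop:formal}(4).
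\end{proof}

Let $V$ be a representation of $\tG$. For $a \leq b$ let $V_{a,b} := t^aV_\cO/t^bV_\cO$, a representation of $\tGO$. The identity of $V_\cK$ induces maps $V_{a,b} \to V_{a-r,b-r}$ for $r \geq 0$, which we call \emph{natural}. The fibers of $\pi_1^*V_{a,b}$ and $\pi_2^*V_{a,b}$ at $[g] \in \Gr$ are $t^aV_\cO/t^bV_\cO$ and $t^agV_\cO/t^bgV_\cO$. Given a level, choose $r$ so that $t^rV_\cO \subset gV_\cO \subset t^{-r}V_\cO$ over the scheme $S$. By (\ref{eq:wilson}), these inclusions give maps
\begin{equation}\label{eq:beta}
\beta_\cF: V_{a,b} * \cF \to \cF * V_{a-r,b-r}, \qquad \beta'_\cF: \cF * V_{a,b} \to V_{a-r,b-r} * \cF
\end{equation}
which are functorial in $\cF \in \Coh^\tGO(\cR_S)$. The composites $\beta'\beta$ and $\beta\beta'$ are induced by the natural maps $V_{a,b} \to V_{a-2r,b-2r}$. When $\cF$ is a Wilson line, $\beta_\cF$ and $\beta'_\cF$ are the natural map composed with the flip of tensor factors.

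\begin{Lemma}\label{lem:flip}
Let $V$ and $V'$ be representations of $\tG$, and let $c: V \otimes V' \to V' \otimes V$ be the flip. Then $\gr c$ is a direct sum of isomorphisms $\gr^iV * \gr^jV' \cong \gr^jV' * \gr^iV$.
\end{Lemma}

\begin{proof}
Suppose the component $\gr^iV * \gr^jV' \to \gr^{j'}V' * \gr^{i'}V$ of $\gr c$ is nonzero. Then $i + j = i'+j'$, so it suffices to prove $j' \leq j$ and $i' \leq i$.

Lift the morphism $\tau^{\leq j}V' \to V'$ to a level, and take $(a,b) = (0,r+1)$ in (\ref{eq:beta}). By functoriality, $\gr\beta_{V'}$ maps $\gr V_{0,r+1} * \gr^jV'$ into $\gr(\tau^{\leq j}V') * \gr V_{-r,1}$. On the other hand, $\beta_{V'}$ is the composite
$$ V_{0,r+1} \otimes V' \twoheadrightarrow V \otimes V' \xrightarrow{\ c\ } V' \otimes V \hookrightarrow V' \otimes V_{-r,1}. $$
By Lemma \ref{lem:exact}, the map $\gr V_{0,r+1} \to \gr V$ is an epimorphism in each degree, and $\gr V \to \gr V_{-r,1}$ is a monomorphism in each degree. Hence $j' \leq j$. The same argument, applied to $\tau^{\leq i}V \to V$ and the maps $\beta'$ attached to $V'$, gives $i' \leq i$.
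\end{proof}

\subsection{Purity}\label{sec:purity}

\begin{Proposition}\label{prop:pure}
There is a central cocharacter $\eta$ of $\tG$ such that every irreducible representation of $\tG$ of $\eta$-weight $n$ is pure of degree $-n$.
\end{Proposition}

\begin{proof}
Let $P$ and $W$ be the weight lattice and Weyl group of $\tG$, and let $R = \Z[P]^W$ be its representation ring.

\emph{Step 1: exterior powers.} Let $V$ be a representation of $\tG$, and write $V_i = \gr^iV$. The symmetric group $S_n$ acts on $\gr(V^{\otimes n}) \cong (\gr V)^{*n}$. By Lemma \ref{lem:flip} it permutes the summands $V_{i_1} * \cdots * V_{i_n}$ as it permutes the indices. In particular it acts on $V_i^{*n}$, and we let $\Lambda^nV_i$ be the image of the antisymmetrizer. The summands in one $S_n$-orbit form an object induced from a Young subgroup. Therefore
\begin{equation}\label{eq:lambda}
\gr(\Lambda^nV) \cong \bigoplus_{\sum n_i = n} \cdots * \Lambda^{n_i}V_i * \Lambda^{n_{i+1}}V_{i+1} * \cdots,
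\end{equation}
where the displayed summand has degree $\sum i n_i$. Let $r_i$ be the largest $n$ with $\Lambda^nV_i \neq 0$. It is finite by (\ref{eq:lambda}), and it is positive if $V_i \neq 0$. Since products of nonzero objects are nonzero, (\ref{eq:lambda}) also gives $\sum r_i \leq \dim V$.

Let $V'$ be another representation. The flip $V^{\otimes n} \otimes V' \to V' \otimes V^{\otimes n}$ is $S_n$-equivariant, and it is a composite of $n$ flips of $V$ with $V'$. By Lemma \ref{lem:flip} it induces isomorphisms $\Lambda^nV_i * \gr^jV' \cong \gr^jV' * \Lambda^nV_i$. So $[\Lambda^nV_i]$ lies in the centralizer $K'$ of the image of $R$ in $K_0(\catD_0)$.

\emph{Step 2: a retraction.} The category $\catD_0$ acts on $\Coh(Y)$ by $\cF \cdot E = \pi_{1*}(\cF * e_*E)$. This is the usual action of a convolution category. It preserves coherence because $\pi_1$ is ind-proper and almost ind-finitely presented \cite[Prop.~4.11]{CW}, and it is associative by base change. Moreover $\Coh(Y)$ is the colimit of the categories $\Coh^\tGO(N_\cO/t^\ell N_\cO)$, so $K_0(\Coh(Y)) \cong R$ by the Thom isomorphism \cite[Thm.~5.4.17]{CG}.

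Thus $K_0(\catD_0)$ acts on $R$, with Wilson lines acting by multiplication. An element of $K'$ acts $R$-linearly, hence by multiplication by an element of $R$. We obtain a ring homomorphism $\epsilon: K' \to R$ with $\epsilon[V] = [V]$.

\emph{Step 3: factoring.} By Proposition \ref{prop:formal}(1), the formula $\phi[V] = \sum_i \epsilon[V_i]u^i$ defines a ring homomorphism $\phi: R \to R[u^{\pm 1}]$. For a given $V$ set
$$ f(s) = \sum_n [\Lambda^nV]s^n = \prod_{\mu}(1+se^\mu), \qquad f_i(s) = \sum_n \epsilon[\Lambda^nV_i]s^n, $$
where $\mu$ runs over the weights of $V$ with multiplicity. By (\ref{eq:lambda}),
\begin{equation}\label{eq:factor}
f(s) = \prod_i f_i(s), \qquad \phi(f(s)) = \prod_i f_i(u^is).
\end{equation}
We have $f_i(0) = 1$. So the first identity partitions the weights of $V$ into multisets $M_i(V)$, with $f_i(s) = \prod_{\mu \in M_i(V)}(1+se^\mu)$. Each $M_i(V)$ is $W$-stable because $f_i \in R[s]$. Since $\deg f_i \leq r_i$ and $\sum r_i \leq \dim V$, we get $\deg f_i = r_i$. In particular, $M_i(V)$ is nonempty whenever $V_i \neq 0$.

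Let $\Omega$ be an algebraically closed field containing $\Z[P][u^{\pm1}]$. As $\Z[P]$ is integral over $R$, we can extend $\phi$ to a homomorphism $\Z[P] \to \Omega$. The second identity in (\ref{eq:factor}) says that, as $\mu$ runs over the weights of $V$, the elements $\phi(e^\mu)$ are the monomials $e^{\mu'}u^i$ with $\mu' \in M_i(V)$. Every element of $P$ is a weight of some $V$. So $\phi$ induces a homomorphism $P \to P \times \Z$, whose image is
$$ \Gamma = \{(\mu,i) : \mu \in M_i(V) \text{ for some } V\}. $$
The composite $P \to \Gamma \to P$ is surjective, hence bijective. So $\Gamma$ is the graph of a homomorphism $P \to \Z$, which we write as $-\langle \eta,-\rangle$. Since $\Gamma$ is $W$-stable, $\eta$ is central.

If $V$ is irreducible of $\eta$-weight $n$, it follows that $M_i(V)$ is empty for $i \neq -n$. Hence $V_i = 0$ for $i \neq -n$.
\end{proof}

\subsection{The cocharacter}\label{sec:eta}

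Let $\eta$ be as in Proposition \ref{prop:pure}. The next lemma is where we use $G \neq 1$.

\begin{Lemma}\label{lem:loop}
The component of $\eta$ in $C$ is trivial.
\end{Lemma}

\begin{proof}
Suppose not. Then $C = \C^\times$, and the character $t\cO/t^2\cO$ is pure of some degree $c \neq 0$. Let $V$ be a nontrivial irreducible representation of $G$, pure of degree $d$. The composition factors $t^jV$ of $V_{a,b}$ have the distinct degrees $d + cj$. By Lemma \ref{lem:exact} we have $\gr^dV_{a,b} \cong V$ whenever $a \leq 0 < b$, compatibly with the natural maps.

Let $\cF$ be in the heart. Lift it to a level, and form the sequence
$$ V_{0,3r+1} * \cF \xrightarrow{\beta} \cF * V_{-r,2r+1} \xrightarrow{\beta'} V_{-2r,r+1} * \cF \xrightarrow{\beta} \cF * V_{-3r,1}. $$
After applying $\gr^d$, both composites of two consecutive maps are isomorphisms. So the middle map becomes an isomorphism, and $\cF * V \cong V * \cF$.

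Choose a coweight $\lambda$ which pairs nontrivially with some weight of $V$. The point $x = (t^\lambda,0)$ of $\cR$ is fixed by a maximal torus $\widetilde{T}$ of $\tG$. It lies in the support of some object of $\catD$, hence by boundedness in the support of some $\cF$ in the heart. Choose $n$ so that the underived fiber $M$ of $\cH^n(\cF)$ at $x$ is nonzero. By (\ref{eq:wilson}) there is an isomorphism of finite-dimensional $\widetilde{T}$-representations
$$ M \otimes (\pi_1^*V)_x \cong M \otimes (\pi_2^*V)_x. $$
The representation ring of $\widetilde{T}$ is a domain, so $(\pi_1^*V)_x \cong (\pi_2^*V)_x$. But loop rotation acts trivially on $V_\cO/tV_\cO$ and nontrivially on $t^\lambda V_\cO/t\, t^\lambda V_\cO$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{lem:weight}
The cocharacter $\eta$ acts on $N$ with weight one.
\end{Lemma}

\begin{proof}
Let $N' \subset N$ be an irreducible $\tG$-summand, of $\eta$-weight $n$.

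We first show $n \geq 1$. Pulling back linear functions along $N_\cO \to N \to N'$ gives a nonzero map $x: N'^\vee \otimes \cO_Y \to \cO_Y$. Its pushforward $e_*x: N'^\vee \to \one$ is nonzero, and its source is pure of degree $n$. So $n \geq 0$, and if $n = 0$ then $\gr(e_*x) \neq 0$. Let $E \neq 0$ be the cokernel of $x$ in the standard heart. Then $x \otimes \mathrm{id}_E = 0$, so $e_*x * \mathrm{id}_{e_*E} = 0$. By Proposition \ref{prop:formal}(4) this excludes $n = 0$.

Now suppose $n \geq 2$. Let $Z' = (N_\cO + t^{-1}N')/\tGO$ and $X' = Y \times_{Z'}Y$. Thus $X'$ is the derived zero locus in $Y$ of the zero section of $Q' := (N_\cO + t^{-1}N')/N_\cO$. Pushforward $\Coh(X') \to \catD$ is monoidal \cite[Sec.~7.3]{CW}. Let $\cA \in \catD$ be the image of $\cO_{X'}$, and let $\varepsilon: \cA \to \one$ be restriction to the diagonal.

The map $\mathrm{id}_\cA * \varepsilon$ is the image of the map $m_*\cO_{X' \times_Y X'} \to \cO_{X'}$ given by restriction along a section of the multiplication $m$. It is split by the unit $\cO_{X'} \to m_*\cO_{X' \times_Y X'}$. Therefore $\gr\varepsilon \neq 0$.

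The standard truncations show that the fiber of $\varepsilon$ is an iterated extension of the objects $\Lambda^jQ'^\vee[j]$ with $j \geq 1$. These are pure of degree $j(n-1) \geq 1$. So $\cA \in \catD^{\geq 0}$, and $H^0(\cA) \to \one$ is a nonzero monomorphism. It is an isomorphism because $\one$ is simple. The map $H^0(\cA) \to \cA$ then gives a section of $\varepsilon$.

We show that there is no such section. Suppose one exists at some level. The fiber product of $\cR_S$ with the zero section of $\cT_S$ has structure sheaf $\bigoplus_j \cO_S \otimes \Lambda^jQ^\vee[j]$, with zero differential. Hence $\cH^*(\sigma^*i_*\cF)$ is a graded $\Lambda^\bullet Q^\vee$-module, functorially in $\cF$. This functor takes $\varepsilon$ to the augmentation $\Lambda^\bullet Q'^\vee \to \C$, supported at the base point of $\Gr$. Since $Q^\vee \to Q'^\vee$ is surjective, the module $\Lambda^\bullet Q'^\vee$ is generated in degree zero. A section of the augmentation would therefore be surjective, which is impossible as $Q' \neq 0$.
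\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wilson}]
By Lemmas \ref{lem:loop} and \ref{lem:weight}, $\eta$ is a Koszul cocharacter. A representation of $\tGO$ of weight $n$ is an iterated extension of irreducible representations of $\tG$ of weight $n$, so it is pure of degree $-n$. Uniqueness holds because a central cocharacter is determined by its weights on irreducible representations.
\end{proof}

\section{Perversities}\label{sec:perv}

We now complete the classification.

\begin{Theorem}\label{thm:class}
For each Koszul cocharacter $\eta$ and each homomorphism $\theta: \pi_1(G) \to \Z$, the category $\bigoplus_\gamma \KP^\eta_\gamma[\theta(\gamma)]$ is the heart of a monoidal t-structure on $\catD$. Every monoidal t-structure arises from exactly one such pair.
\end{Theorem}

We keep the monoidal t-structure $(\catD^{\leq 0},\catD^{\geq 0})$ of Section \ref{sec:wilson}, and we define $\Phi$ and $\odot$ using the cocharacter of Theorem \ref{thm:wilson}. In Section \ref{sec:local} we study tensor products with vector bundles. In Section \ref{sec:stalks} we describe $\catD^{\leq 0}$ by conditions on the stalks of $\Phi$. In Section \ref{sec:middle} we use convolution to identify these conditions.

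\subsection{Locality}\label{sec:local}

Fix a level. Call a vector bundle on $S$ \emph{tautological} if it is a finite direct sum of bundles $\pi_1^*V \otimes \pi_2^*V'$, where $V$ and $V'$ are representations of $\tGO$, each of a single $\eta$-weight. By (\ref{eq:wilson}) and Theorem \ref{thm:wilson}, the functor $\cV \odot -$ is t-exact when $\cV$ is tautological.

\begin{Lemma}\label{lem:resolution}
Every equivariant coherent sheaf on $S$ of weight $n$ is a quotient of a tautological bundle of weight $n$.
\end{Lemma}

\begin{proof}
The preimage of $S$ in $\tGK$ is a quasi-compact closed subscheme of an ind-affine ind-scheme, so it is affine. Our sheaf corresponds to a finitely generated $\tGO \times \tGO$-equivariant module over its coordinate ring. This module is generated by a finite-dimensional subrepresentation, which is a quotient of some $V \boxtimes V'$. Now pass to the summand of weight $n$.
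\end{proof}

\begin{Lemma}\label{lem:bundles}
Let $\cG \in \Coh^\tGO(\cR_S)$, and let $\cE$ be a vector bundle on $S$. If $\cG \in \catD^{\geq 0}$, then $\cE \odot \cG \in \catD^{\geq 0}$.
\end{Lemma}

\begin{proof}
We may assume $\cE$ has weight $n$. Resolving $\cE^\vee$ by Lemma \ref{lem:resolution} and dualizing, we get for each $r$ an exact sequence
$$ 0 \to \cE \to \cV^0 \to \cdots \to \cV^{r-1} \to \cE^r \to 0 $$
of vector bundles of weight $n$, with the $\cV^j$ tautological. Let $\cF \in \catD^{\leq -1}$. Since $\cV^j \odot \cG \in \catD^{\geq 0}$, we have $\Hom(\cF, \cE \odot \cG) \cong \Hom(\cF, \cE^r \odot \cG[-r])$. The objects $\cE^r \odot \cG$ are bounded below for the standard t-structure, uniformly in $r$. So this group vanishes.
\end{proof}

\begin{Lemma}\label{lem:adjoint}
The functor $\Phi: \Coh^\tGO(\cR_S) \to \Coh^\tGO(S)$ has a right adjoint $\Psi$. The object $\Psi\Phi(\cG)$ is an iterated extension of objects $\cE \odot \cG$, and $\Phi\Psi(A)$ is an iterated extension of objects $\cE \otimes A$. Here the $\cE$ are vector bundles on $S$.
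\end{Lemma}

\begin{proof}
As $i$ is the derived zero locus of a section of $Q$, we have $i^! \cong \det Q \odot i^*(-)$, and this functor preserves coherence. Hence $\Psi = i^!\sigma_*\rho^{-1}$.

By the Koszul resolution of the zero section, $\sigma_*\sigma^*i_*\cG$ is an iterated extension of the objects $i_*(\Lambda^a\cN^\vee \odot \cG)$. The functor $i^*i_*$ is given by the structure sheaf of $\cR_S \times_{\cT_S}\cR_S$, which is a Koszul dg algebra on $Q^\vee \oplus Q^\vee$ over $\cT_S$. The antidiagonal copy of $Q^\vee$ consists of cycles, and it generates the ideal of the diagonal. The powers of this ideal exhibit $i^*i_*\cG'$ as an iterated extension of the objects $\Lambda^bQ^\vee \odot \cG'$, for any $\cG'$. This proves the claim about $\Psi\Phi$.

For $\Phi\Psi$, note that $i_*i^!B \cong \cHom(i_*\cO,B)$ is an iterated extension of the objects $\Lambda^bQ[-b] \otimes B$, and that $\sigma^*\sigma_*A \cong \bigoplus_a \Lambda^a\cN^\vee[a] \otimes A$.
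\end{proof}

\subsection{Stalk conditions}\label{sec:stalks}

In the rest of this section, until the proof of Theorem \ref{thm:class}, we work on the neutral component. Thus all degrees are integers and all coweights lie in the coroot lattice.

We recall a standard formula (cf.~\cite{FI}). Let $A$ and $B$ be complexes with coherent cohomology on $S$, with $A$ bounded above and $B$ bounded. Then
\begin{equation}\label{eq:depth}
\inf\{n : \cH^n\cHom(A,B) \neq 0\} = \inf_{x \in S}\,(\depth_xB - \tp_xA).
\end{equation}
Indeed, $\depth_x$ is the lowest degree of $\mathrm{RHom}(\kappa(x),-)$ over the local ring at $x$. Adjunction and Nakayama's lemma give $\depth_x\cHom(A,B) = \depth_xB - \tp_xA$. The lowest degree of $\cHom(A,B)$ is the infimum of these depths, attained at the associated points of its lowest cohomology sheaf.

\begin{Lemma}\label{lem:orth}
If $\cF \in \catD_0^{\leq 0}$ and $\cG \in \catD_0^{\geq 0}$, then $\tp_\lambda\Phi(\cF) \leq \depth_\lambda\Phi(\cG)$ for all $\lambda$.
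\end{Lemma}

\begin{proof}
Lift both objects to a level, and let $m$ be the lowest degree of $\cHom(\Phi\cF,\Phi\cG)$ on $S$. If the claim fails, then $m < 0$ by (\ref{eq:depth}). By Lemma \ref{lem:resolution} there is a nonzero map from a tautological bundle $\cV$ to the $m$th cohomology sheaf. It gives a nonzero map on $S$
$$ f: A \to B[m], \qquad A := \Phi(\cV \odot \cF), \quad B := \Phi(\cG). $$

We claim $f$ stays nonzero after pushforward along any enlargement $j: S \to S'$. Let $A'$ be the cone of the counit $j^*j_*A \to A$. At each point $x$ the counit is an isomorphism on the top cohomology of the stalks. Hence $\tp_xA' \leq \tp_xA - 1 \leq \tp_x\Phi(\cF) - 1$. By (\ref{eq:depth}) we get $\Hom(A',B[m]) = 0$. So the map
$$ \Hom(A,B[m]) \to \Hom(j^*j_*A,B[m]) \cong \Hom(j_*A,j_*B[m]) $$
is injective. Thus $f$ is nonzero in $\Coh^\tGO(\Gr)$.

Let $g: \cV \odot \cF \to \Psi\Phi(\cG)[m]$ be adjoint to $f$. Since $f$ factors through $\Phi(g)$, the map $g$ is nonzero in $\catD$. But $\cV \odot \cF \in \catD^{\leq 0}$, while $\Psi\Phi(\cG) \in \catD^{\geq 0}$ by Lemmas \ref{lem:bundles} and \ref{lem:adjoint}. This contradicts $m < 0$.
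\end{proof}

Define $p(\lambda) := \sup\{\tp_\lambda\Phi(\cF) : \cF \in \catD_0^{\leq 0}\}$. We test this function on the following objects. The zero section factors as $\sigma = i \circ z$, with $z: S \to \cR_S$. If $\cE$ is a vector bundle of weight zero on $\Gr_{\leq\lambda} \subset S$, then
\begin{equation}\label{eq:test}
\Phi(z_*\cE) \cong \textstyle\bigoplus_a \Lambda^a\cN^\vee \otimes \cE
\end{equation}
is a vector bundle on $\Gr_{\leq\lambda}$, placed in degree zero.

\begin{Proposition}\label{prop:stalks}
Each $p(\lambda)$ is finite, and $p(\mu) \geq p(\lambda)$ when $\mu \leq \lambda$. An object $\cF \in \catD_0$ lies in $\catD^{\leq 0}$ if and only if $\tp_\lambda\Phi(\cF) \leq p(\lambda)$ for all $\lambda$.
\end{Proposition}

\begin{proof}
The object $z_*\cO_{\Gr_{\leq\lambda}}$ has a shift in $\catD^{\leq 0}$ and a shift in $\catD^{\geq 0}$. By (\ref{eq:test}), the first shows $p(\lambda) > -\infty$. By Lemma \ref{lem:orth}, the second shows $p(\lambda) < \infty$. Monotonicity holds because coherent sheaves have closed support.

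The stalk conditions are necessary by definition. Suppose $\cF$ satisfies them, and let $\cG = \tau^{\geq 1}\cF$. As $\cG$ is the cone of $\tau^{\leq 0}\cF \to \cF$, we have $\tp_\lambda\Phi(\cG) \leq p(\lambda)$ for all $\lambda$. By Lemma \ref{lem:orth} we also have $\depth_\lambda\Phi(\cG) \geq p(\lambda)+1$. But if $\Gr_\lambda$ is open in the support of $\Phi(\cG)$, then $\depth_\lambda\Phi(\cG)$ is the lowest degree of the generic stalk, so it is at most $\tp_\lambda\Phi(\cG)$. Hence $\Phi(\cG) = 0$, and $\cG = 0$ since $\Phi$ is conservative.
\end{proof}

\subsection{The middle perversity}\label{sec:middle}

\begin{Proposition}\label{prop:middle}
We have $p(\lambda) \leq -d_\lambda/2$ for every dominant $\lambda$ in the coroot lattice.
\end{Proposition}

\begin{proof}
We first find a large convolution fiber. The irreducible representation $V_\lambda$ of $G^\vee$ factors through the adjoint group, and zero is one of its weights. So it occurs in the functions on a generic semisimple conjugacy class of the adjoint group. This class is closed, so by the Peter-Weyl theorem $V_\lambda$ occurs in $V_\mu \otimes V_\mu^\vee$ for some dominant $\mu$ in the coroot lattice. Equivalently, $V_\mu$ is a summand of $V_\lambda \otimes V_\mu$.

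Let $m: \Gr_{\leq\lambda} \ttimes \Gr_{\leq\mu} \to \Gr$ be the convolution map. Let $\Sigma$ be its fiber over $t^\mu$, and let $d = \dim\Sigma$. By geometric Satake \cite{MV}, the constructible complex $\mathrm{IC}_\mu$ is a summand of $m_*(\mathrm{IC}_\lambda \tbox \mathrm{IC}_\mu)$. At $t^\mu$, the stalk of the former is in degree $-d_\mu$, and the stalk of the latter is in degrees at most $2d - d_\lambda - d_\mu$. Hence $d \geq d_\lambda/2$.

Fix a level containing $\Gr_{\leq\lambda}$ and $\Gr_{\leq\mu}$. Let $\cL$ be an ample equivariant line bundle of weight zero on $\Gr_{\leq\lambda}$, such as the determinant line bundle of a faithful representation of $G$. Set
$$ \cF = z_*\cL^{-n}, \qquad \cG = z_*\cO_{\Gr_{\leq\mu}}. $$
By (\ref{eq:test}) and Proposition \ref{prop:stalks}, both $\cF[-p(\lambda)]$ and $\cG[-p(\mu)]$ lie in $\catD^{\leq 0}$. So does their convolution, and therefore
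$$ \tp_\mu\Phi(\cF * \cG) + p(\lambda) + p(\mu) \leq p(\mu). $$
It remains to show that $\tp_\mu\Phi(\cF * \cG) \geq d$ for large $n$.

The Koszul resolution gives a finite filtration of $i_*\cF = \sigma_*\cL^{-n}$ with graded pieces $\pi^*(\Lambda^a\cN^\vee[a] \otimes \cL^{-n})$. Apply Theorem \ref{thm:CW}(2), and note that $\rho$ commutes with convolution on $\Gr$ because weights add. We obtain a finite filtration of $\Phi(\cF * \cG)$ with graded pieces
$$ (\Lambda^a\cN^\vee \otimes \cL^{-n}) * \Phi(\cG) \cong m_*(\mathrm{pr}_1^*\cL^{-n} \otimes \cE_a), \qquad 0 \leq a \leq \operatorname{rk}\cN. $$
Here the $\cE_a$ are nonzero vector bundles on $\Gr_{\leq\lambda} \ttimes \Gr_{\leq\mu}$ which do not depend on $n$.

Near $t^\mu$, the functors $R^jm_*$ vanish on coherent sheaves for $j > d$. So the stalk of $\cH^d\Phi(\cF * \cG)$ at $t^\mu$ surjects onto the corresponding stalk for the last graded piece, where $a = \operatorname{rk}\cN$. For the same reason, that stalk surjects onto $H^d(\Sigma, \mathrm{pr}_1^*\cL^{-n} \otimes \cE_a)$. This group is dual to
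$$ H^0(\Sigma, \mathrm{pr}_1^*\cL^{n} \otimes \cE_a^\vee \otimes \omega_\Sigma), $$
where $\omega_\Sigma \neq 0$ is the dualizing sheaf of the projective scheme $\Sigma$. Since $\mathrm{pr}_1$ embeds $\Sigma$ in $\Gr_{\leq\lambda}$, the bundle $\mathrm{pr}_1^*\cL$ is ample on $\Sigma$, and the group is nonzero for large $n$. By equivariance, $\cH^d\Phi(\cF * \cG)$ is then nonzero along all of $\Gr_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The listed t-structures are monoidal by Theorem \ref{thm:CW}(3) and additivity of $\theta$. The heart attached to $(\eta,\theta)$ contains $V[-n]$ whenever $V$ has $\eta$-weight $n$. So it determines $\eta$, and then it determines $\theta$.

Conversely, take a monoidal t-structure, and let $\eta$ be given by Theorem \ref{thm:wilson}. Proposition \ref{prop:middle} says that $\catD_0^{\leq 0}$ is contained in the nonpositive part of the Koszul-perverse t-structure attached to $\eta$. Now apply Lemma \ref{lem:graded}.
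\end{proof}

Corollary \ref{cor:ss} follows, since a semisimple group has finite fundamental group and finite center.

\begin{proof}[Proof of Corollary \ref{cor:basis}]
Let $\eta$ and $\eta'$ be Koszul cocharacters. Their difference is central and acts trivially on every level. So it decomposes $\catD$ into a direct sum of weight subcategories (cf.~\cite[Sec.~3.6]{CW}). On each of these the two functors $\Phi$ differ by a shift. By Theorem \ref{thm:class}, any two monoidal t-structures therefore differ by shifting direct summands of $\catD$. In particular, they have the same simple objects up to shift. Finally, $\Theta$ carries a monoidal t-structure to a monoidal t-structure.
\end{proof}

\begin{Remark}
Neither boundedness nor $G \neq 1$ can be dropped from Theorem \ref{thm:class}. If $G$, $F$ and $N$ are trivial and $C = \C^\times$, then $\catD = D^b(\Rep\C^\times)$ can be regraded by loop weight. For boundedness, suppose $\eta$ exists and $\theta \neq 0$. Put the components with $\theta(\gamma) < 0$ entirely in $\catD^{\leq 0}$, put those with $\theta(\gamma) > 0$ entirely in $\catD^{\geq 0}$, and use the Koszul-perverse t-structure on the rest. This gives an unbounded t-structure whose two halves are closed under convolution.
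\end{Remark}

\section{The derived category of the heart}\label{sec:real}

Fix a Koszul cocharacter $\eta$. In this section we prove the following.

\begin{Theorem}\label{thm:real}
The realization functor $D^b(\KP^\eta) \to \catD$ is a monoidal equivalence.
\end{Theorem}

This is an analogue of Beilinson's theorem on constructible perverse sheaves \cite{Bei}. For perverse coherent sheaves, such equivalences are known on the nilpotent cone \cite{Ach} and on affine Noetherian schemes \cite{PV}.

We use two general facts. First, the realization functor of a bounded t-structure is an equivalence if every map $f: A \to B[n]$, with $A$ and $B$ in the heart and $n \geq 1$, is \emph{effaceable} \cite[Prop.~3.1.16]{BBD}. This means that $f$ is killed by some monomorphism $B \to B'$ in the heart. Second, the inclusion of an abelian category into its bounded derived $\infty$-category is the universal exact functor to a stable $\infty$-category \cite[Cor.~7.4.12]{BCKW}. If the abelian category has a biexact monoidal structure, the same holds for monoidal functors \cite{NW}.

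\begin{Lemma}\label{lem:CM}
Each component of $\Gr$ is a filtered colimit of irreducible Cohen-Macaulay invariant closed subschemes $S$. On such an $S$, every map $f: A \to B[n]$ with $A$ and $B$ perverse and $n \geq 1$ is effaceable.
\end{Lemma}

\begin{proof}
The isogeny $G \to G_{\mathrm{ad}} \times G/[G,G]$ identifies each component of $\Gr$ with a component of $\Gr_{G_{\mathrm{ad}}} \times \Gr_{G/[G,G]}$, and $\Gr_{G_{\mathrm{ad}}}$ is reduced \cite[Sec.~6]{PR}. So we may take each $S$ to be the product of a Schubert variety and a local Artinian scheme. Schubert varieties are Cohen-Macaulay \cite{Fal}, hence so is $S$.

Let $d = \dim S$. If $M$ is a maximal Cohen-Macaulay sheaf on $S$, then $M[d/2]$ is perverse. Indeed, for $\Gr_\lambda \subset S$ we have $-d/2 \leq -d_\lambda/2 \leq (d - d_\lambda) - d/2$. Every object of $\Coh^\tGO(S)$ is represented by a bounded complex of such perverse objects. To see this, represent it by a complex of coherent sheaves \cite[Cor.~2.11]{AB}, resolve it by vector bundles using Lemma \ref{lem:resolution}, and truncate at a sufficiently high syzygy.

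Let $E$ be the cone of $f[-n]: A[-n] \to B$. It lies in perverse degrees $\geq 0$, and $B \to H^0(E)$ is a monomorphism. Represent $E$ by a bounded complex of perverse objects as above. Stupid truncation gives a triangle $E' \to E \to B'$, with $E'$ in perverse degrees $\geq 1$ and $B'$ in perverse degrees $\leq 0$. The long exact sequence shows that $B'$ is perverse and that $H^0(E) \to B'$ is a monomorphism. So $B \to E \to B'$ is a monomorphism which kills $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $f: \cF \to \cG[n]$, with $\cF,\cG \in \KP^\eta$ and $n \geq 1$. We may assume both objects lie on one component. Lift $f$ to a level with $S$ as in Lemma \ref{lem:CM}, and choose a monomorphism of perverse sheaves $h: \Phi(\cG) \to B'$ which kills $\Phi(f)$.

By Lemma \ref{lem:adjoint} the functor $\Phi\Psi$ is t-exact, so $\Psi$ is t-exact. The unit $\cG \to \Psi\Phi(\cG)$ becomes a split monomorphism after applying the t-exact conservative functor $\Phi$. So it is a monomorphism, and hence so is the composite
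$$ \cG \to \Psi\Phi(\cG) \xrightarrow{\Psi(h)} \Psi(B'). $$
This composite kills $f$ by naturality of the unit. Thus the realization functor is an equivalence. It is monoidal by the universal property recalled above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dualities}]
A monoidal equivalence of the derived categories is t-exact by Corollary \ref{cor:ss}(1), so it restricts to the hearts. By Theorem \ref{thm:real} and the universal property, every monoidal equivalence of the hearts extends to the derived categories, uniquely up to isomorphism.
\end{proof}

\begin{thebibliography}{BCKW}

\bibitem[Ach]{Ach} P.~Achar, \emph{Perverse coherent sheaves on the nilpotent cone in good characteristic}, arXiv:1109.2813.

\bibitem[AJS]{AJS} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez, and M.~Saor\'in, \emph{Compactly generated t-structures on the derived category of a Noetherian ring}, J. Algebra \textbf{324} (2010).

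\bibitem[AB]{AB} D.~Arinkin and R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010).

\bibitem[Bei]{Bei} A.~Beilinson, \emph{On the derived category of perverse sheaves}, in Lecture Notes in Math. \textbf{1289}, Springer, 1987.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BFM]{BFM} R.~Bezrukavnikov, M.~Finkelberg, and I.~Mirkovi\'c, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005).

\bibitem[Big]{Big} S.~Biglari, \emph{A K\"unneth formula in tensor triangulated categories}, J. Pure Appl. Algebra \textbf{210} (2007).

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\cN=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018).

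\bibitem[BCKW]{BCKW} U.~Bunke, D.-C.~Cisinski, D.~Kasprowski, and C.~Winges, \emph{Controlled objects in left-exact $\infty$-categories and the Novikov conjecture}, arXiv:1911.02338.

\bibitem[CV]{CV} S.~Cautis and E.~Vasserot, \emph{Duality functors for Coulomb branches I}, arXiv:2609.39122.

\bibitem[CW]{CW} S.~Cautis and H.~Williams, \emph{Canonical bases for Coulomb branches of 4d $\cN=2$ gauge theories}, arXiv:2306.03023.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[DM]{DM} P.~Deligne and J.~Milne, \emph{Tannakian categories}, in Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[Fal]{Fal} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003).

\bibitem[FI]{FI} H.-B.~Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, in Contemp. Math. \textbf{331}, 2003.

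\bibitem[Lia]{Lia} S.~Liang, \emph{A coherent version of geometric Satake equivalence for type A}, arXiv:2601.07390.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007).

\bibitem[NW]{NW} M.~Nielsen and C.~Winges, \emph{The presentable stable envelope of an exact category}, arXiv:2506.02598.

\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008).

\bibitem[PV]{PV} S.~Pavon and J.~Vit\'oria, \emph{Hearts for commutative noetherian rings: torsion pairs and derived equivalences}, arXiv:2009.08763.

\bibitem[Pol]{Pol} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007).

\bibitem[Sah]{Sah} G.~Sahoo, \emph{Tensor t-structures, perversity functions and weight structures}, arXiv:2412.18009.

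\bibitem[Tan]{Tan} S.~Tan, \emph{Derived reconstruction of semisimple tensor and module categories}, arXiv:2609.06753.

\bibitem[XZ]{XZ} Y.~Xu and J.~Zheng, \emph{Hopf algebras are determined by their monoidal derived categories}, arXiv:2502.16619.

\bibitem[Yu]{Yu} J.~Yu, \emph{Simple-shifted monoidal derived equivalences for tensor categories}, arXiv:2610.26196.

\bibitem[ZZ]{ZZ} J.~J.~Zhang and J.-H.~Zhou, \emph{Frobenius-Perron theory of representations of quivers}, Math. Z. \textbf{300} (2022).

\end{thebibliography}

\end{document}
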